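\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rf}[1]{${}^{#1}$}

\begin{document}
\centerline{\large\bf Discrete String Symmetries in Two Dimensions}
\bigskip
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\begin{abstract}
We determine the discrete duality group of the toroidally compactified
heterotic string in two dimensions, and show that its action on classical
solutions changes character when the two-dimensional coupling passes through
one. At weak coupling the orbits are discrete, as in higher dimensions. At strong
coupling the images of a single solution approximate every other solution, up to
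the overall scale of the metric, and every continuous duality invariant is
constant. Thus Geroch's conjecture holds, in the sense of density, for the
integral group alone. The same transition occurs for the group $E_9(\ZZ)$ of the
type II string.
\end{abstract}

\section{Introduction}

The duality groups of string theory grow as dimensions are compactified. For the
heterotic string on a torus, $S$ duality\rf{1} and $T$ duality are separate
factors in four dimensions and merge into $O(8,24;\ZZ)$ in three.\rf{2} The type
II string has a parallel series of exceptional groups.\rf{3} Schwarz\rf{4} has
argued that these are discrete gauge symmetries of the underlying theory, so that
dual configurations must be identified, and that low dimensions display the most
symmetry. Down to three dimensions the identification is well understood. An
arithmetic group acts properly on a symmetric space, and the quotient is an
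orbifold. In two dimensions, where the groups become infinite-dimensional, he
singled out the discrete group as the important thing to understand.

The continuous symmetry in two dimensions goes back to Geroch,\rf{5} and was later
recognized as a loop group whose central extension rescales the metric.\rf{6}
Geroch conjectured that it acts transitively on solutions. For Einstein gravity
this was proved by Hauser and Ernst,\rf{7} with a group whose elements contain
arbitrary real functions. On the discrete side, Sen\rf{8} located the two- and
three-dimensional dualities of the heterotic string inside the loop group. This
gives generators for the two-dimensional duality group, which we call $\Gamma$.
Garland\rf{9} constructed a reduction theory for arithmetic loop groups in a range
of parameters that corresponds to weak coupling. Banks, Fischler and
Motl\rf{10} studied the Weyl subgroups acting on rectangular tori, and found that
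these cannot map the strongly coupled region to a semiclassical one. To our
knowledge, the action of the full group in that region has not been determined.

We prove three statements. Statement (A) describes $\Gamma$ without reference to
generators: it has index two in the orthogonal group of the Narain lattice over
the integral Laurent polynomials. Statement (B), the main result, says that on a
causal diamond where the coupling exceeds one, the images of one solution under
$\Gamma$ approximate all the others, provided that an inequality between the scales
of the two metrics holds. So a countable group does nearly everything that the
Geroch group does. Statement (C) says that the orbits are discrete as soon as the
coupling is less than one at a single point. It is an adaptation of Garland's
finiteness arguments, and it shows that the threshold in (B) is exact.

The threshold has a simple origin. The inverse square of the coupling is the
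logarithmic capacity of the cut in the spectral plane. As Fekete
discovered,\rf{11} polynomials with integer coefficients approximate almost
arbitrary functions on a set of capacity less than one. Dense duality orbits were
found earlier by Moore\rf{12} for a different reason, the compactification of time.
Here only space is compactified.

All three statements concern the conjectured duality group and its action on the
classical massless fields. We do not prove that it is a symmetry of the quantum
theory.

\section{Duality Symmetries in Two Dimensions}

Let $\Lambda$ be the even self-dual lattice of signature $(8,24)$, and put
$V=\Lambda\otimes\RR$, $N=32$ and $G=O(8,24)$. Give $V$ a Euclidean metric for
which $G$ is closed under transposition and $\Lambda$ has unit covolume. The Lie
algebra of $G$ is the sum $\mathfrak k+\mathfrak p$ of its antisymmetric and
symmetric parts.

The massless bosonic fields on an eight-torus are a positive symmetric matrix
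$M\in G$, the metric, and the dilaton $\rho=e^{-\Phi}$, which is the inverse square
of the coupling. Since $\rho$ is a free field, a generic solution has local null
coordinates $x,y$ with $\rho=(x-y)/4$. Put $z=(x+y)/2$ and write the string metric
as $\pm\rho^{-1}e^{\sigma}dx\,dy$. Let $M=\cV\cV^T$ and
$\cV^{-1}\partial\cV=Q+P$, with $Q\in\mathfrak k$ and $P\in\mathfrak p$. The field
equations are
\begin{gather}
\partial_x(\rho\,\partial_yM\,M^{-1})+\partial_y(\rho\,\partial_xM\,M^{-1})=0,
\label{eom}\\
\partial_x\sigma=2\rho\tr P_x^2,\qquad \partial_y\sigma=-2\rho\tr P_y^2 .
\label{con}
\end{gather}
We work on a closed diamond $D$ given by $x_0\le x\le x_1$ and $y_1\le y\le y_0$,
where $y_0<x_0$. The corner $(x_0,y_0)$ is called $p_0$. The diamond may shrink to
a point, which describes a vacuum with constant fields.

The spectral parameters, with $v$ normalized as in Ref.~8, are
\begin{equation}
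w=\frac1v=z+\rho\Bigl(t+\frac1t\Bigr),\qquad
s=\frac{1+t}{1-t}=\sqrt{\frac{w-y}{w-x}} .
\label{spec}
\end{equation}
The disc $|t|<1$ corresponds to the complement of the cut $[y,x]$ in the
$w$-sphere. Equation (\ref{eom}) is the integrability condition for
\begin{equation}
\Psi^{-1}\partial_x\Psi=Q_x+sP_x,\qquad
\Psi^{-1}\partial_y\Psi=Q_y+s^{-1}P_y ,
\label{lax}
\end{equation}
where the derivatives are at fixed $w$. Here $\Psi$ is a $G$-valued formal power
series in $t$, or equivalently in $v$, with $\Psi(0)=\cV$. Its higher coefficients
are the dual potentials, on which the dualities also act.

By a \emph{solution} we mean a smooth pair $X=(\Psi,\sigma)$ obeying (\ref{con})
and (\ref{lax}). It is determined by $M$, $\sigma$ and the integration constants
$\Psi(p_0)$. We call it \emph{normalized} if $\Psi(p_0)$ does not depend on $v$.
A \emph{configuration} is any continuous pair with $\Psi\in SL(N,\RR[[t]])$, with no
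equations imposed. We fix the local orthogonal gauge freedom by $\Psi(0)=M^{1/2}$.
Convergence means uniform convergence on $D$ of $\sigma$ and of each coefficient
of $\Psi$.

Now let $\gamma(v)$ be a $G$-valued Laurent polynomial that preserves
$\Lambda\otimes\ZZ[v,v^{-1}]$. Put $H_+=V[[t]]$ and $W=\Psi^{-1}\gamma^{-1}H_+$, and
use the inner product in which the powers of $t$ are orthonormal. An orthonormal
basis of $W\ominus tW$ forms the columns of a Laurent polynomial $k^{-1}$, with
$k(1/t)^T=k(t)^{-1}$ and $W=k^{-1}H_+$. If $\Psi$ is $G$-valued, $k$ can be taken
$G$-valued. This is the Iwasawa decomposition of the loop group.\rf{9,13} The
transformation law is
\begin{equation}
\Psi'=\gamma\Psi k^{-1},\qquad \sigma'=\sigma+h(\gamma,\Psi).
\label{act}
\end{equation}

The shift $h$ is usually expressed through a group cocycle.\rf{6} We need a
concrete form of it. Let $L=\Lambda\otimes\ZZ[[v]]$. For large $n$ both $L/v^nL$ and
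$\gamma^{-1}L/v^nL$ are lattices of rank $nN$. Measure an element $f$ by the norm
of $\Psi^{-1}f$ modulo $t^nH_+$, and let $\vol$ denote covolume. Then
\begin{equation}
h(\gamma,\Psi)=\log\frac{\vol(\gamma^{-1}L/v^nL)}{\vol(L/v^nL)} .
\label{height}
\end{equation}
Covolumes multiply in exact sequences, so $v^nL$ can be replaced by any common
sublattice of the form $v^n\gamma''L$, using the quotient norm. Since $k$ is an
isometry, it follows that $h(\gamma'\gamma,\Psi)=h(\gamma',\Psi')+h(\gamma,\Psi)$.
Each coefficient of $\Psi'$, and $h$, depends continuously on finitely many
coefficients of $\Psi$. Thus (\ref{act}) is a group action by homeomorphisms.

Let us verify that it takes solutions to solutions. We have
$\partial_xt=st/4\rho$ at fixed $w$. Put $J=k^{-1}t\partial_tk$. Then
$J(1/t)^T=J(t)$, and $\tr J=0$ because $\det k=\pm1$. The new connection is
\[
\Psi'^{-1}\partial_x\Psi'
=k\Bigl(Q_x+sP_x-\frac{sJ}{4\rho}\Bigr)k^{-1}-(\partial_xk)_t\,k^{-1}.
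\]
It is rational in $t$, regular at $t=0$, and odd under transposition combined with
$t\to1/t$. Its only singularity is therefore a simple pole at $t=1$, and it has
the form $Q'_x+sP'_x$ with
\begin{equation}
P'_x=k(1)\Bigl(P_x-\frac{J(1)}{4\rho}\Bigr)k(1)^{-1}.
\label{newP}
\end{equation}
Next, a vector $\phi=\Psi^{-1}f(v)$ obeys $(\partial_x\phi)_t=-\mathcal X\phi$, where
$\mathcal X=Q_x+sP_x+(s/4\rho)t\partial_t$. If $\Pi_+$ is the projector on $H_+$,
differentiating the Gram determinants in (\ref{height}) gives
$\partial_xh=-\tr\mathcal X(k^{-1}\Pi_+k-\Pi_+)$. The difference of projectors has
finite rank, with kernel
\[
\frac{k(t)^{-1}k(t')-1}{1-t/t'}
=J+\tfrac12\bigl(t\partial_tJ-J-J^2\bigr)\log\frac t{t'}+\cdots ,
\]
the coefficients being evaluated at $t'$. Hence $-\partial_xh$ is the constant term
of $\tr(Q_xJ+sP_xJ-sJ^2/8\rho)$. The first term drops out, as the constant term of
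$J$ is symmetric. For a Laurent polynomial with $F(1/t)=F(t)$, the constant term of
$sF$ is $F(1)$. Therefore
\[
\partial_xh=-\tr P_xJ(1)+\frac{\tr J(1)^2}{8\rho}=2\rho\,(\tr P_x'^2-\tr P_x^2),
\]
as (\ref{con}) requires. The $y$ equations follow by exchanging $x$ with $y$ and $t$
with $-t$.

\section{The Discrete Group}

Write $\Lambda=\Lambda'\oplus\ZZ e_+\oplus\ZZ e_-$, where $e_\pm$ are null,
orthogonal to $\Lambda'$, and $(e_+,e_-)=1$. Let $d$ fix $\Lambda'$ and multiply
$e_\pm$ by $v^{\pm1}$. For a ring $A$ let $O(A)$ be the orthogonal group of
$\Lambda\otimes A$, and put $R=\ZZ[v,v^{-1}]$. Sen\rf{8} showed that the $T$
dualities form the constant subgroup $O(\ZZ)$, and that the three-dimensional
dualities, which include $S$ duality, form $dO(\ZZ)d^{-1}$. The group $\Gamma$ is
generated by these two. Since $O(\ZZ)$ has finite abelianization, the law
(\ref{act}) cannot be modified by adding constants to $h$.

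An element $g$ of $O(R)$ is a product of reflections in vectors
$a_i\in\Lambda\otimes\QQ(v)$. Its spinor norm $\prod\frac12(a_i,a_i)$ is well defined
up to squares. Let $\epsilon(g)$ be the order of the spinor norm at $v=0$, modulo
two.

\medskip\noindent
(A) \emph{The group $\Gamma$ is the kernel of $\epsilon$. It has index two in
$O(R)$, the other coset being $d\Gamma$.}
\medskip

The corresponding generation theorem for split simply connected groups is due to
Stavrova.\rf{14} For our non-split group, let $EO(A)$ be generated by the Eichler
transformations
\[
u_\pm(a):\ b\mapsto b+(b,e_\pm)a-(b,a)e_\pm-\tfrac12(a,a)(b,e_\pm)e_\pm ,
\qquad a\in\Lambda'\otimes A ,
\]
which are additive in $a$. We use three published facts. They apply because
$\Lambda$ is even, self-dual, and contains two hyperbolic planes.
\begin{enumerate}
\item $EO(\ZZ)$ is transitive on primitive null vectors, and
$O(\ZZ)=EO(\ZZ)O(\Lambda')$.\rf{15}
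\item $EO(A)$ is normal in $SO(A)$.\rf{16}
\item If $g\in SO(\ZZ[v])$, $g'\in SO(\ZZ[w])$ and $gg'^{-1}\in EO(R)$, then
$g\in SO(\ZZ)EO(\ZZ[v])$.\rf{17}
\end{enumerate}

Let $\tau\in O(\ZZ)$ be the reflection exchanging $e_+$ and $e_-$. It normalizes
$EO(R)$, so this subgroup is normal in $O(R)$. The involution $d\tau$ exchanges the
two subgroups that generate $\Gamma$. Hence $d$ normalizes $\Gamma$, and also
$d^2=(d\tau d^{-1})\tau\in\Gamma$. From $du_\pm(a)d^{-1}=u_\pm(v^{\pm1}a)$ we get
$EO(R)\subset\Gamma$. As $d$ commutes with $O(\Lambda')$, the first fact now gives
\begin{equation}
\Gamma=EO(R)\,O(\ZZ).
\label{gam}
\end{equation}

The spinor norm of $g$ has even order at every place of $\QQ(v)$ where $g$ is
regular, since over the local ring $g$ is a product of reflections in vectors of
unit norm. So $\epsilon$ vanishes on $O(\ZZ[v])$, and hence on $\Gamma$. It also
vanishes on $O(\ZZ[w])$, because a rational function has total degree zero. On the
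other hand $d\tau$ is the reflection in $e_--ve_+$, so $\epsilon(d)=1$.

We now reduce an arbitrary $g\in O(R)$ by Kneser's method of neighbouring lattices.
Put $U_0=\Lambda\otimes\QQ[[v]]$ and $U=gU_0$. Both are self-dual. If they differ,
let $n\ge1$ be least with $v^nU\subset U_0$, and choose $\xi\in U$ with a pole of
order $n$. Since $(\xi,\xi)$ is regular, the leading coefficient of $\xi$ is null.
Rescaling $\xi$ and acting with $O(\ZZ)$, we may assume that
$v^{n-1}\xi=v^{-1}e_++b+O(v)$. Regularity of $(\xi,\xi)$ then also gives $(e_+,b)=0$.
Thus $v^{n-1}\xi$ lies in $U_1=d^{-1}U_0$ but not in $U_0$. Pairing with $\xi$ shows
that the constant term of any element of $U\cap U_0$ is orthogonal to $e_+$, so
$U\cap U_0\subset U_1$. It follows that replacing $U$ by $dU$ lowers
$\dim U/(U\cap U_0)$, and after finitely many steps we reach $U_0$. The stabilizer
of $U_0$ in $O(R)$ is $O(\ZZ[v])$. The same argument applies with $w$ in place of
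$v$, and therefore
\[
\ker\epsilon=\Gamma\,O(\ZZ[v])=\Gamma\,O(\ZZ[w]).
\]
In particular, by (\ref{gam}), every $g\in SO(\ZZ[v])$ lies in $EO(R)SO(\ZZ[w])$. The
third fact puts $g$ in $\Gamma$. Since $\tau\in\Gamma$, we have
$O(\ZZ[v])\subset\Gamma$, which proves (A).

One consequence will be needed later. The nilpotent generators of the $u_\pm(a)$,
together with their commutators, span the Lie algebra of $G$. The commutators are
obtained, modulo the generators, by conjugating with the $u_\pm(a')$. So there is a
basis of nilpotent elements $Z_i$ such that
\begin{equation}
\exp\bigl(f(w)Z_i\bigr)\in\Gamma\qquad\text{for all }f\in\ZZ[w].
\label{unip}
\end{equation}

\section{Monodromy Matrices}

It is well known that the loop group acts linearly on a monodromy matrix.\rf{6,7}
We need a version of this fact that survives rather weak limits and keeps track of
the metric.

All the cuts lie in $I=[y_1,x_1]$. For a real function on $I$ and a point
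$p=(x,y)$, expand $f(z+2\rho\cos\theta)=\sum f_je^{ij\theta}$ and put
$\|f\|_p^2=\sum_{j>0}jf_j^2$. By conformal invariance, $4\pi\|f\|_p^2$ is the least
Dirichlet integral of an extension of $f$ from $[y,x]$ to the sphere. Hence
$\|f\|_p\le\|f\|$, where $\|f\|$ refers to the whole of $I$.

Let $\cA$ be the set of continuous functions with $\|f\|<\infty$. We say that
$f_n\to f$ \emph{boundedly} if the $f_n$ are uniformly bounded, converge to $f$ in
measure, and $\|f_n-f\|\to0$. The quantity $\|f\|^2$ is proportional to
$\iint|f(\theta)-f(\theta')|^2\,|e^{i\theta}-e^{i\theta'}|^{-2}d\theta\,d\theta'$. So
smooth functions of elements of $\cA$ belong to $\cA$, and, by dominated
convergence, products respect bounded convergence. The Fej\'er means of any
$f\in\cA$ are polynomials in $w$ that converge to it boundedly.

A \emph{monodromy matrix} is a positive symmetric function $\cM:I\to G$ with entries
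in $\cA$. At each $p$ it defines $m(t)=\cM(z+\rho(t+1/t))$ on the unit circle. By the
Wiener--Masani theorem\rf{18} there is a unique $\Psi$, bounded and holomorphic in
the disc together with its inverse, such that $\Psi(0)>0$ and $m=\Psi\Psi^\dagger$
almost everywhere on the circle. Uniqueness shows that $\Psi$ has real coefficients
and unit determinant. With $T(m)=\Pi_+m\Pi_+$ and $\Pi_-=1-\Pi_+$, define
\[
E=\det T(m)T(m^{-1})=\det\bigl(1-\Pi_+m\Pi_-m^{-1}\Pi_+\bigr).
\]
This is the Szeg\H{o}--Widom constant.\rf{19} It exists because the Hilbert--Schmidt
norm of $\Pi_+m\Pi_-$ is $\|\cM\|_p$, and we shall see that $E\ge1$. For a continuous
function $c$ on $D$, put
\begin{equation}
X(\cM,c)=\bigl(\Psi,\ c+\tfrac14\log E\bigr).
\label{XM}
\end{equation}
The definition is suggested by the known relations between conformal factors, tau
functions and Widom constants.\rf{20} We prove the three properties that we use.

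\emph{First, $X(\cM,c)$ is a configuration, and $X(\cM_n,c)\to X(\cM,c)$ whenever
$\cM_n\to\cM$ boundedly.} Since $D$ is compact, it suffices to take $p_n\to p$ and
compare the symbol $m_n$ of $\cM_n$ at $p_n$ with the symbol $m$ of $\cM$ at $p$. These
converge boundedly on the circle. For the part coming from $\cM_n-\cM$, this holds
because $\|\cdot\|_{p_n}\le\|\cdot\|$ and the lengths of the cuts are bounded below.
For the part coming from $\cM$, it follows by polynomial approximation. The inverses
converge too, as the determinants equal one. Convergence of the Hilbert--Schmidt
factors gives convergence of $E$. The operators $T(m_n^{-1})$ are uniformly positive
and converge strongly, so their inverses converge strongly. Finally,
$T(m^{-1})^{-1}=T(\Psi)T(\Psi^\dagger)$ sends a constant vector $a$ to
$\Psi(t)\Psi(0)a$. Hence every coefficient of $\Psi$ converges.

\emph{Second, if $\gamma$ is a product of elements (\ref{unip}), then}
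\begin{equation}
\gamma X(\cM,c)=X(\gamma\cM\gamma^T,c).
\label{cov}
\end{equation}
It is enough to treat one factor. The matrix $\Psi'=\gamma\Psi k^{-1}$ and its
inverse are bounded and holomorphic in the disc, and
$\Psi'\Psi'^\dagger=\gamma m\gamma^T$. It remains to show that $E'=e^{4h}E$.

Let $\cH$ be the space of square-summable Fourier series with coefficients in $V$,
with the inner product given by the weight $m^{-1}$. Let $A$ and $B$ be spanned by the
non-negative and the negative powers of $t$. For two closed subspaces with
orthogonal projectors $\pi_A,\pi_B$, put
$\Delta(A,B)^2=\det(1-\pi_A\pi_B\pi_A)$. Write multiplication by $m^{-1}$ in blocks
$T_{\pm\pm}$. On $A$, the Schur complement formula gives
\[
1-\pi_A\pi_B=1-T_{++}^{-1}T_{+-}T_{--}^{-1}T_{-+}=\bigl(T(m)T(m^{-1})\bigr)^{-1}.
\]
Thus $\Delta(A,B)=E^{-1/2}$, a relation familiar from prediction theory,\rf{21} and
$E\ge1$. In the same way $\Delta(A',B')=E'^{-1/2}$, where $A'=\gamma^{-1}A$ and
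$B'=\gamma^{-1}B$.

Take $A_0=t^nA$ and $B_0=t^{-n}B$ with $n$ large. Let $\alpha$ and $\alpha'$ be the
wedge products of bases of the lattices $L/v^nL\subset A/A_0$ and
$\gamma^{-1}L/v^nL\subset A'/A_0$. Multiplication by $\Psi^{-1}$ removes the weight and
preserves $A_0$, so $|\alpha'|=e^h|\alpha|$ in the norm of $\cH/A_0$. The isometry
$\phi(t)\mapsto t^{-1}\phi(1/t)$ commutes with $\gamma$ and exchanges $A$ and $B$. It
carries $\alpha,\alpha'$ to elements $\beta,\beta'$ with $|\beta'|=e^h|\beta|$. Now
\begin{equation}
\Delta(A,B)\,|\alpha|\,|\beta|=\Delta(A_0,B_0)\,|\alpha\wedge\beta| ,
\label{gram}
\end{equation}
where the last norm is that of $\cH/(A_0+B_0)$. The same holds with primes on
$A,B,\alpha,\beta$. Indeed, in finite dimensions $\Delta$ is the volume of the union of
two bases divided by the product of their volumes, and (\ref{gram}) expresses the
multiplicativity of volumes. The general case follows by exhausting $A_0$ and $B_0$
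with finite-dimensional subspaces, since $\pi_A\pi_B$ is Hilbert--Schmidt.

Choose a basis $a_i$ of $\Lambda$ in which $\gamma$ is triangular with unit diagonal.
Filtering by $i$ shows that the vectors $\gamma^{-1}v^ja_i$, $0\le j<n$, are a basis of
$\gamma^{-1}L/v^nL$. In the $2nN$-dimensional space $\cH/(A_0+B_0)$, these vectors and
their mirror images differ from the $v^ja_i$ and their mirror images by a triangular
matrix with unit diagonal. So $\alpha'\wedge\beta'=\pm\alpha\wedge\beta$. Comparing the
two versions of (\ref{gram}) gives $E'=e^{4h}E$, which proves (\ref{cov}).

\emph{Third, every normalized solution has the form $X(\cM,c)$, with
$c(p_0)=\sigma(p_0)$. Moreover, solutions of the form $X(\cM,c)$ are dense among all
solutions.} We follow the method of characteristics used in Ref.~7. Take the initial
value
\begin{equation}
\Psi(p_0)=C\,e^{\varphi_1Y_1}\cdots e^{\varphi_rY_r},\qquad
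\varphi_j(w)=\int b_j(\xi)\sqrt{\frac{w-y_0}{w-\xi}}\;d\xi .
\label{init}
\end{equation}
Here $C\in G$, $Y_j\in\mathfrak p$, and the $b_j$ are smooth real functions supported
in disjoint closed subintervals of $(y_0,x_0)$, ordered from left to right. The
normalized case is $r=0$. Integrate (\ref{lax}) from $p_0$ to $p$ along two null
segments. The coefficients are holomorphic in $w$ off $[y,x]$. Their singularities
are inverse square roots, so they are uniformly integrable along the path as $w$
varies. Hence $\Psi^{\pm1}$ are bounded and holomorphic in the disc, and their boundary
values solve the same equations.

Wherever $s$ is imaginary, the connection (\ref{lax}) is anti-Hermitian and leaves
$\Psi\Psi^\dagger$ unchanged. We claim that $\Psi\Psi^\dagger=S(w)S(w)^T$ on both sides
of the cut, with $S(w)\in G$ independent of $p$. If $y_0<w<x_0$, then $s$ is imaginary
on the whole path. The ordering of the supports makes (\ref{init}) a real matrix $S$
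times a unitary one, where $S$ is obtained by replacing each $\varphi_j$ by its real
part. If $x_0<w<x$, move first in the $x$ direction. Everything is real up to the
point $(w,y_0)$, and $s$ is imaginary afterwards. So $S(w)$ is the value of $\Psi$ at
that point. If $y<w<y_0$, move first in the $y$ direction and argue in the same way.

The substitution $x'=w-(w-x_0)u^2$ in the transport equation shows that $S$ is a
smooth function of $\sqrt{w-x_0}$ for $w\ge x_0$. Likewise it is a smooth function of
$\sqrt{y_0-w}$ for $w\le y_0$. It is smooth in between and continuous throughout. Its
derivative on the circle is therefore in $L^{3/2}$, and the Hausdorff--Young and
H\"older inequalities give $\|S\|<\infty$. So $\cM=SS^T$ is a monodromy matrix, and the
solution is $X(\cM,c)$ with $c=\sigma-\frac14\log E$. If $r=0$, then $\cM$ is constant on
$[y_0,x_0]$, so $E(p_0)=1$.

For the density, note that the first $n$ coefficients of $\varphi_j$ in powers of $v$
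are related to the first $n$ moments of $b_j$ by an invertible triangular matrix. They
can therefore be prescribed. Since $[\mathfrak p,\mathfrak p]=\mathfrak k$, the elements
$e^{\varphi Y}$ generate the identity component of the Lie group $G(\RR[v]/v^n)$. So
(\ref{init}) can match any given integration constants modulo $v^n$. The resulting
solution has the given $M$ and $\sigma$, and the given $\Psi$ modulo $t^n$.

\section{Strong and Weak Coupling}

We can now state the main result.

\medskip\noindent
(B) \emph{Suppose that $\rho<1$ throughout $D$. Let $X$ and $X'$ be normalized
solutions with $\sigma'(p_0)\ge\sigma(p_0)$. Then there are $\gamma_n\in\Gamma$ such that
$\gamma_nX\to X'$. Along every null line the derivative of $M$ converges in $L^2$ as
well. Furthermore, given any two non-empty open sets of solutions, some element of
$\Gamma$ carries a point of the first into the second. In particular, every continuous
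$\Gamma$-invariant function on the space of solutions is constant.}
\medskip

The first step is to show that every $f\in\cA$ is a bounded limit of integer
polynomials. The interval $I$ has length less than four, so there is a monic
$q\in\ZZ[w]$ with $\eta=\max_I|q|<1$.\rf{11} A real polynomial divisible by $q^n$ can be
written as $\sum a_{ij}w^iq^j$, with $i<\deg q$ and $j\ge n$. Replacing each $a_{ij}$ by its
integer part changes it in $C^1(I)$ by at most a constant times
$\sum_{j\ge n}j\eta^{j-1}$, which tends to zero. A smooth function that vanishes near the
zeros of $q$ is a $C^1$ limit of polynomials divisible by $q^n$, for every $n$. It is
therefore a $C^1$ limit of integer polynomials.

So far the argument is the classical one, in which zeros of $q$ can obstruct uniform
approximation. They do not obstruct bounded approximation. In the plane there are smooth
functions $0\le\chi\le1$ that vanish near these points, equal one outside a small
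neighbourhood of them, and have arbitrarily small Dirichlet integral. On $I$ they tend
boundedly to $1$. Approximate $f$ by a Fej\'er mean, multiply by $\chi$, and apply the
preceding paragraph. All the approximants can be kept below $\max|f|+1$ in absolute
value, so a diagonal sequence converges boundedly.

Next let $\cM=e^{Y}$ be a monodromy matrix, with $Y(w)\in\mathfrak p$. For large $l$ the
matrix $e^{Y/2l}$ is uniformly close to the identity. It can then be written as
$\prod_i\exp(f_iZ_i)$, where the $f_i$ are smooth functions of $Y$ and so belong to $\cA$.
Thus $\cM^{1/2}$ is a finite product of such exponentials. For a second monodromy matrix
$\cM'$, so is $g=\cM'^{1/2}\cM^{-1/2}$, and $g\cM g^T=\cM'$. Replace every coefficient
function in $g$ by its integer approximants. By (\ref{unip}) this gives elements
$\gamma_n\in\Gamma$, and $\gamma_n\cM\gamma_n^T\to\cM'$ boundedly. The first two properties
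of Section 4 yield
\begin{equation}
\gamma_nX(\cM,c)\longrightarrow X(\cM',c).
\label{dense}
\end{equation}

We can also raise $c$ by any constant $b>0$. Take $Y\in\mathfrak p$ with $\tr Y^2=1$ and a
smooth function $f$. The monodromy matrix $e^{fY}$ has
$\Psi=\exp\bigl((\frac12f_0+\sum_{j>0}f_jt^j)Y\bigr)$, and the strong Szeg\H{o}
formula\rf{19} gives $\log E=\|f\|_p^2$. Summing the Fourier series, we find
\[
\|f\|_p^2=\frac1{2\pi^2}\iint f'(w)f'(w')
\log\frac{4\rho\sin^2\frac12(\theta+\theta')}{|w-w'|}\,dw\,dw' .
\]
Let $f$ be supported in a fixed closed subinterval of $(y_0,x_0)$. The dependence on $p$
is then confined to the numerator, which is smooth and positive on the support.
Integration by parts shows that $\|f\|_p^2-\|f\|_{p_0}^2=O(\max|f|^2)$, uniformly on $D$.
Choose $f$ proportional to a fixed bump function times $\cos nw$, with
$\|f\|_{p_0}^2=4b$. As $n\to\infty$ its amplitude tends to zero, so
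$X(e^{fY},c)\to X(1,c+b)$. The closure of an orbit is invariant under $\Gamma$. Using
(\ref{dense}) twice, we obtain
\begin{equation}
X(\cM',c+b)\in\overline{\Gamma X(\cM,c)}\qquad
\text{for all $\cM$, $\cM'$ and all constants $b\ge0$.}
\label{closure}
\end{equation}

It remains to show that $c$ is constant when $X(\cM,c)=(\Psi,\sigma)$ is a solution. By
(\ref{con}), the increase of $\sigma$ along a segment of increasing $x$ is, for any
solution, the energy
\begin{equation}
\tfrac12\int\rho\,\tr(M^{-1}\partial_xM)^2\,dx .
\label{energy}
\end{equation}
This is non-negative, and lower semicontinuous under uniform convergence of $M$. By
(\ref{dense}), images of our solution converge to $X(1,c)=(1,c)$. So $c$ is non-decreasing
in $x$. Again by (\ref{dense}), images of the trivial solution $X(1,0)$ converge to
$(\Psi,\sigma-c)$. By semicontinuity, $\sigma-c$ increases at least as much as $\sigma$
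does. So $c$ is also non-increasing in $x$. The same reasoning applies to segments of
decreasing $y$, and hence $c$ is constant.

A normalized solution is therefore $X(\cM,\sigma(p_0))$, and (\ref{closure}) gives the
first assertion of (B). Convergence of $\sigma$ implies convergence of the energies
(\ref{energy}). The derivatives of $M$ along a null line thus converge weakly with
converging norms, and so they converge in $L^2$. Finally, any two non-empty open sets
contain solutions $X(\cM,c)$ and $X(\cM',c')$. The constants satisfy $c\le c'$ or
$c'\le c$, so by (\ref{closure}) an element of $\Gamma$ carries one of these solutions into
the other open set. That element or its inverse does what is required. This completes
the proof of (B).

When $D$ is a point, (B) says that any two Narain vacua with the same coupling, greater
than one, are arbitrarily close to being dual. The behaviour at weak coupling is the
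opposite. Let $\Gamma_+$ be the subgroup of $\Gamma$ that preserves $L$. It leaves $\sigma$
fixed, and it acts on $M$ only through the $T$ duality $\gamma(0)$.

\medskip\noindent
(C) \emph{Suppose that $\rho>1$ at some point $p$ of $D$. For any solution $X$, the
elements $\gamma$ for which $\gamma X$ has $\sigma(p)$ below a given bound form finitely many
cosets $\Gamma_+\gamma$. The values of $(M(p),\sigma(p))$ on an orbit therefore form a closed
discrete set. The minimum of $\sigma(p)$ over the orbit is a continuous, non-constant,
invariant function.}
\medskip

To see this, let $v^{\lambda_1},\dots,v^{\lambda_N}$ be the elementary divisors of
$\gamma^{-1}$ over $\QQ[[v]]$, so that $\sum\lambda_i=0$. The coefficients of $v^j$ in the
elements of $\gamma^{-1}L\cap v^jL$ form a sublattice $\Lambda_j\subset\Lambda$, whose rank
$r_j$ is the number of $\lambda_i\le j$. Since $v=t/\rho+\cdots$, the map $\Psi^{-1}$ turns a
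leading term $v^ja$ into $\rho^{-j}t^j\cV^{-1}a$. Project orthogonally onto the span of
these leading terms. The projection does not increase volumes and has a block
triangular matrix, so
\[
\vol(\gamma^{-1}L/v^nL)\ge\prod_{j<n}\rho^{-jr_j}\vol(\cV^{-1}\Lambda_j),
\]
with equality for $\gamma=1$. The factor $\vol(\cV^{-1}\Lambda_j)$ is at least one if $r_j$ is
$0$ or $N$. There are at most $2|\lambda|$ other values of $j$, where
$|\lambda|^2=\sum\lambda_i^2$. For these the factor is at least $e^{-a}$, with $a\ge0$
depending only on $M(p)$, because the exterior powers of $\cV^{-1}\Lambda$ are discrete.
Relative to $\gamma=1$, each $\lambda_i$ contributes the power $\lambda_i(\lambda_i-1)/2$ of
$\rho$. Hence
\begin{equation}
h(\gamma,\Psi)\ge\tfrac12|\lambda|^2\log\rho-2a|\lambda| .
\label{bound}
\end{equation}

For $\rho>1$, a bound on $h$ thus bounds $\lambda$, and a single $n$ serves for all the
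$\gamma$ in question. The wedge product of a basis of $\gamma^{-1}L/v^nL$ is then a vector of
bounded length in a fixed lattice, an exterior power of $v^{-n}L/v^nL$. There are finitely
many such vectors. Each determines the primitive sublattice $\gamma^{-1}L$, and so the coset
$\Gamma_+\gamma$. Discreteness follows because $O(\ZZ)$ acts properly on the matrices $M$. The
estimates are locally uniform in $X$, so the minimum over the orbit is locally the minimum
of finitely many continuous functions. It is not constant, since it shifts when a constant
is added to $\sigma$. This proves (C).

\section{Other Examples}

The proofs of (B) and (C) used little about the heterotic string. They require a real
algebraic group $G\subset GL(V)$, closed under transposition, whose Lie algebra is simple
and non-compact, and a lattice $\Lambda\subset V$, scaled to unit covolume. The group
$\Gamma$ may be any group of $G$-valued Laurent polynomials that preserves
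$\Lambda\otimes\ZZ[v,v^{-1}]$ and satisfies (\ref{unip}). In each theory $\sigma$ is a fixed
positive multiple of the logarithm of the conformal factor, up to a multiple of $\log\rho$.

These conditions hold for every simple Chevalley group, with $\Gamma$ generated by the
root elements $\exp(v^ne_\alpha)$, $n\in\ZZ$. Indeed, the root vectors $e_\alpha$ and their
conjugates by $\exp e_{-\alpha}$ span the Lie algebra. Taking $G=E_{8,8}$ in the adjoint
representation gives the group $E_9(\ZZ)$ proposed for the type II string.\rf{3} Statements
(B) and (C) therefore hold for it, with $E_8(\ZZ)$ in the role of $O(\ZZ)$. In particular,
when $D$ is a point with $\rho<1$, there is no non-constant continuous automorphic function
for $E_9(\ZZ)$.

Taking $G=SL(2,\RR)$ gives four-dimensional Einstein gravity with two commuting spacelike
Killing vectors. If $M$ is the matrix of the Ernst potential, the trivial solution is flat
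space. So on a diamond with $\rho<1$, every smooth solution with $\sigma(p_0)\ge0$, analytic
or not, is a limit of images of flat space under Geroch transformations with integer
coefficients.

\section{Conclusion}

In three or more dimensions, dividing by the duality group leaves a moduli space. In two
dimensions the orbits remain discrete when the coupling is less than one, and the metric
has a smallest dual form at each point. When the coupling is greater than one, the same
group acts so densely that no continuous gauge-invariant function of the moduli, dual
potentials and conformal factor survives. If the dualities are gauge symmetries and act
on these fields as they do classically, then the fields cannot label the strongly coupled
vacua in the usual way.

Two questions are left open. We have not treated diamonds on which the maximum of $\rho$
is exactly one, and we have not determined how far the inequality between the scales in
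(B) can be relaxed.

\section*{References}
\begin{enumerate}\small\itemsep0pt
\item A. Font, L. Ib\'a\~nez, D. L\"ust and F. Quevedo, Phys. Lett. B249 (1990) 35.
\item A. Sen, Nucl. Phys. B434 (1995) 179.
\item C. Hull and P. Townsend, Nucl. Phys. B438 (1995) 109.
\item J. H. Schwarz, ``String Theory Symmetries,'' hep-th/9503127.
\item R. Geroch, J. Math. Phys. 13 (1972) 394.
\item P. Breitenlohner and D. Maison, Ann. Inst. H. Poincar\'e 46 (1987) 215;
H. Nicolai, Phys. Lett. B194 (1987) 402. The role of the central extension was first
observed by B. Julia.
\item I. Hauser and F. J. Ernst, J. Math. Phys. 22 (1981) 1051; ``Proof of a generalized
Geroch conjecture for the hyperbolic Ernst equation,'' gr-qc/0002049.
\item A. Sen, Nucl. Phys. B447 (1995) 62, hep-th/9503057.
\item H. Garland, Publ. Math. IH\'ES 52 (1980) 5.
\item T. Banks, W. Fischler and L. Motl, hep-th/9811194; T. Banks and L. Motl,
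hep-th/9904008.
\item M. Fekete, Math. Z. 17 (1923) 228; Le B. O. Ferguson, \emph{Approximation by
Polynomials with Integral Coefficients} (AMS, 1980); L. Berger, math/0103004.
\item G. Moore, ``Finite in All Directions,'' hep-th/9305139.
\item A. Pressley and G. Segal, \emph{Loop Groups} (Oxford, 1986), Chapter 8.
\item A. Stavrova, ``Chevalley groups over Laurent polynomial rings,'' arXiv:2411.17308.
\item Eichler's criterion; see V. Gritsenko, K. Hulek and G. K. Sankaran, J. Algebra 322
(2009) 463, Section 3.
\item V. Petrov and A. Stavrova, St. Petersburg Math. J. 20 (2009) 625, Theorem 1.
\item A. Stavrova, J. K-Theory 13 (2014) 199, arXiv:1111.4664, Theorem 1.1.
\item N. Wiener and P. Masani, Acta Math. 98 (1957) 111; 99 (1958) 93.
\item H. Widom, Adv. Math. 21 (1976) 1.
\item D. Korotkin and H. Nicolai, Phys. Rev. Lett. 74 (1995) 1272; M. Cafasso,
P. Gavrylenko and O. Lisovyy, ``Tau functions as Widom constants,'' arXiv:1712.08546.
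\item I. A. Ibragimov and Yu. A. Rozanov, \emph{Gaussian Random Processes} (Springer, 1978).
\end{enumerate}

\end{document}
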